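\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\RRA}{\mathsf{RRA}}
\newcommand{\wRRA}{\mathsf{wRRA}}
\newcommand{\compo}{\mathbin{;}}
\newcommand{\D}{\Diamond}
\newcommand{\syn}{\operatorname{syn}}
\newcommand{\enc}{\operatorname{enc}}
\newcommand{\dec}{\operatorname{dec}}
\newcommand{\gs}{\operatorname{gs}}
\newcommand{\rp}{\mathsf p}
\newcommand{\rQ}{\mathsf q}
\newcommand{\rx}{\mathsf x}
\newcommand{\ry}{\mathsf y}
\newcommand{\rz}{\mathsf z}

\title[Weakly Representable Relation Algebras]{Weakly Representable Relation Algebras Are Not Axiomatisable with Finitely Many Variables}
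\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A weak representation of a relation algebra is a faithful representation by binary relations that need not respect union or complement. The algebras that have one form a variety, $\wRRA$. We prove that no first-order theory in finitely many variables axiomatises $\wRRA$, even when variables may be reused and quantifier depth is unbounded. In particular $\wRRA$ has no finite-variable equational basis, which answers a question of Alm, Hirsch and Maddux.

The same examples show that $\wRRA$ is not definable in finite-variable infinitary logic. They also rule out finite-variable first-order axiomatisations for algebras of binary relations with intersection, composition and converse, with or without the usual constants.
\end{abstract}

\maketitle

\section{Introduction}

The calculus of binary relations is among the oldest parts of mathematical logic, and much of its modern history concerns how far it can be axiomatised. Tarski proposed axioms in 1941 \cite{T41}. Lyndon showed that they do not define the class $\RRA$ of representable relation algebras \cite{L50}, and Monk that no finite set of axioms does \cite{M64}. J\'onsson showed that equations in finitely many variables do not suffice either \cite{J91}.

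In 1959, prompted by lattices of commuting equivalence relations, J\'onsson studied representations that may ignore union and complement \cite{J59}. The resulting class $\wRRA$ of weakly representable relation algebras has proved harder to analyse than $\RRA$. Andr\'eka showed that the two classes differ \cite{A94}, and it was fifty years before P\'ecsi showed that $\wRRA$ is a variety \cite{P09}. Hodkinson and Mikul\'as proved that it is not finitely axiomatisable \cite{HM00} (see also \cite{H91}) and not canonical \cite{HM12}. Alm, Hirsch and Maddux proved that equations in finitely many variables cannot define $\RRA$ relative to $\wRRA$. They asked whether $\wRRA$ itself has a finite-variable equational basis \cite[Problem~1]{AHM}.

A bound on the number of variables restricts first-order sentences much less than it restricts equations, because variables can be requantified. Two variables can count the atoms of a finite algebra, and a few can colour a graph by removing one colour class at a time. This defeats the standard counterexamples. Whether $\RRA$ has a finite-variable first-order axiomatisation is the first problem in the book of Hirsch and Hodkinson \cite{HH}. The closest result is that of Egrot and Hirsch, who excluded axiomatisations of $\RRA$ of bounded quantifier depth \cite{EH}.

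In this paper we settle the first-order question for $\wRRA$, and with it the equational one. For every $k$ we construct two relation algebras that satisfy the same $k$-variable sentences, exactly one of which is weakly representable. We do not settle the question for $\RRA$. The idea is to find a system of constraints whose solutions carry much more information than $k$ variables can hold, and cannot be assembled from independently chosen parts. Error-correcting codes on random graphs provide such a system.

Section~\ref{definitions} contains the definitions, and Section~\ref{codes} constructs the codes. In Section~\ref{detect} we use them to obtain two Boolean algebras with an operator that agree on $k$-variable sentences, although a certain system is solvable in only one. Section~\ref{schemes} gives a general method for building weakly representable algebras. In Section~\ref{pattern} we use it to make weak representability equivalent to unsolvability. The main theorem and its corollaries are in Section~\ref{main}, which ends with two problems.

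\section{Weak Representations and Graph Algebras}\label{definitions}

In this section we define the two kinds of algebra with which we work. For the relation algebra axioms see \cite{HH}. Each of them uses at most three variables.

\begin{definition}
A \defn{weak representation} of a relation algebra is an injective map $\theta$ to binary relations on a set that sends $0$, $1$, $\cdot$, $1'$, $\breve{\ }$ and $\compo$ to the empty relation, an equivalence relation, intersection, identity, converse and composition respectively.
\end{definition}

We write $\mathfrak A\equiv_k\mathfrak B$ if $\mathfrak A$ and $\mathfrak B$ satisfy the same first-order sentences that use at most $k$ variables, each of which may be quantified any number of times.

\begin{definition}
A \defn{graph algebra} with sorts $0,\dots,s$ is a Boolean algebra $E$ with a unary operation $\D$ and a partition of $1$ into nonzero constants $c_0,\dots,c_s$, such that $-c_0\leq\D c_0$ and
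\[a\cdot\D b=0\iff b\cdot\D a=0.\]
\end{definition}

The motivating example is the power set of a graph, with $\D a$ the set of neighbours of members of $a$. By the standard theory of conjugate functions \cite{JT}, the operation $\D$ is normal and additive and satisfies
\begin{equation}\label{conj}a\cdot\D b\leq\D(b\cdot\D a).\end{equation}

\begin{definition}
A \defn{pattern} is a graph $K$ on $\{1,\dots,N\}$, with at least one edge, in which each vertex $l$ has a sort $t(l)\in\{1,\dots,s\}$ and adjacent vertices have different sorts. A \defn{solution} of $K$ in $E$ is a tuple $\bar a=(a_1,\dots,a_N)$ such that
\[a_l\leq c_{t(l)}\ \text{ and }\ c_0\leq\D a_l\ \text{ for all }l,\qquad a_l\cdot\D a_j=0\ \text{ for all edges }lj.\]
\end{definition}

We will twice transfer $\equiv_k$ along a construction, using the following observation.

\begin{lemma}\label{interpret}
Suppose algebras $M(E)$ are constructed from algebras $E$, with elements coded by members of $E^m\times\Phi$ for a fixed finite set $\Phi$. Suppose that, uniformly in $E$, the set of codes has a quantifier-free definition, and each operation is defined by finitely many quantifier-free cases, with values given by terms and members of $\Phi$. Then $E\equiv_{mk}E'$ implies $M(E)\equiv_kM(E')$.
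\end{lemma}

\begin{proof}
Replace each variable by $m$ variables. Once the $\Phi$-components of its variables are fixed, an equation about $M(E)$ becomes a quantifier-free formula about $E$. An existential quantifier becomes a disjunction over $\Phi$ of blocks of $m$ relativised quantifiers.
\end{proof}

\section{Codes without Products}\label{codes}

In this section we construct systems of equations with the following property. If a solution is computed coordinate by coordinate from two independent inputs, then it essentially depends on only one of them.

Fix a prime $p>2^{32}$ and put $d=50$. Throughout, $F$ is a finite field of characteristic $p$ and $q=|F|$. Let $V=V_n=\{1,\dots,d\}\times\{1,\dots,n\}$. The \defn{weight} of a vector in $F^V$ is the number of its nonzero coordinates. Our first lemma is a version of Gallager's theorem on low-density parity-check codes \cite{G63}.

\begin{lemma}\label{distance}
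There are matrices $L=L_n$ over $\mathbb F_p$, with columns indexed by $V$ and at most $34n$ rows, such that the number of nonzero entries in each row and column is bounded independently of $n$, and every nonzero $z\in F^V$ with $Lz=0$ has weight greater than $27n$.
\end{lemma}

\begin{proof}
The last condition says that any $27n$ columns are linearly independent, so we may assume $F=\mathbb F_p$. Choose $D$ with $0.99^D\leq1/p$. Take $30n$ random linear forms, each a sum of $D$ terms $\mu z_v$, with all the $\mu\in F$ and $v\in V$ uniform and independent. At a vector of weight at least $n/2$, each form vanishes with probability at most $2/p$. Since $2^{50n}p^{27n}(2/p)^{30n}<1$, we can choose the forms so that their common kernel has no vector of weight between $n/2$ and $27n$ inclusive.

The vectors in the kernel of weight less than $n/2$ therefore form a subspace. Their average weight is at least half the size of the union of their supports, so this union has fewer than $n$ members. At most $3n$ coordinates occur in more than $10D$ forms. For each of the at most $4n$ coordinates $v$ of these two kinds, delete $z_v$ from the forms and add $z_v$ as a new form. The resulting forms are the rows of $L$.
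\end{proof}

Permutations $\pi_1,\dots,\pi_d$ of $\{1,\dots,n\}$ determine a bipartite multigraph $G_n$ with edge set $V$. The edge $(i,j)$ has colour $i$ and joins the left vertex $j$ to the right vertex $\pi_i(j)$. Write $v(u,i)$ for the edge of colour $i$ at the vertex $u$.

A family $(U_v)_{v\in V}$ of subspaces of a finite-dimensional $F$-space is \defn{spread} if no nonzero vector lies in $U_v$ for more than $\sqrt n$ edges $v$. For such a family put $W_u=\sum_iU_{v(u,i)}$. The next lemma is a linear analogue of the star--edge entropy inequality of Backhausz and Szegedy \cite{BS}, and is proved by the same kind of counting.

\begin{lemma}\label{stars}
The graphs $G_n$ can be chosen so that, for all $F$, $r$ and $\varepsilon>0$ and all sufficiently large $n$, every spread family of subspaces of dimension at most $r$ satisfies
\[\sum_u\dim W_u\geq\sum_v\dim U_v-\varepsilon n.\]
\end{lemma}

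\begin{proof}
Only countably many triples $(F,r,\varepsilon)$ need be considered. So it suffices to fix one and show that uniformly random permutations fail with probability tending to $0$.

Suppose some family violates the inequality. Regard the $U_v$ as spaces of linear forms on a space $A$. Put $r_v=\dim U_v$ and $\rho=\sum_v r_v$, and let $\varphi_v:A\to F^{r_v}$ be given by a basis of $U_v$. The \emph{shape} of the family records, for each vertex $u$, the numbers $r_{v(u,i)}$ and the image $I_u$ of $(\varphi_{v(u,i)})_{i\leq d}$. Note that $\dim I_u=\dim W_u$. There are at most $C^n$ possible shapes, where $C$ depends only on $F$ and $r$. Fix $h$ with $6^dCq^{-h\varepsilon}<1$.

Choose $a_1,\dots,a_h\in A$ uniformly and independently, and tag each edge $v$ with $(r_v,\varphi_v(a_1),\dots,\varphi_v(a_h))$. Let $m_v$ be the number of edges with the same colour and tag as $v$. If $U_v\cap U_{v'}=0$ then $v'$ has the same tag as $v$ with probability at most $q^{-hr_v}$, and at most $q^r\sqrt n$ edges $v'$ have $U_v\cap U_{v'}\neq0$. So for large $n$ the expectation of $m_v$ is at most $2nq^{-hr_v}$. By concavity of the logarithm, some choice of $a_1,\dots,a_h$ gives
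\begin{equation}\label{tags}\prod_v\frac{m_v}n\leq2^{dn}q^{-h\rho}.\end{equation}

Now forget the graph. A \emph{certificate} is a shape with $\sum_u\dim I_u<\rho-\varepsilon n$, together with $h$ vectors from each $I_u$, such that \eqref{tags} holds. Here the vectors give a tag to each pair $(u,i)$, and $\rho$ and the $m_v$ are computed from the left vertices. We have shown that a graph that fails fits some certificate, in the sense that the two ends of every edge give it the same tag.

Each shape has at most $q^{h(\rho-\varepsilon n)}$ certificates. Fix one, and let $n_{i,\tau}$ be the number of left vertices with tag $\tau$ at colour $i$. Using $m!\leq m^m$ and $n!\geq(n/3)^n$, a random graph fits it with probability at most
\[\prod_i\frac{\prod_\tau n_{i,\tau}!}{n!}\leq3^{dn}\prod_v\frac{m_v}n\leq6^{dn}q^{-h\rho}.\]
The probability of failure is therefore at most $(6^dCq^{-h\varepsilon})^n$.
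\end{proof}

Fix such graphs. Let $T=T_n$ be the matrix whose $4n$ rows are the forms
\[\sum_iz_{v(u,i)}\qquad\text{and}\qquad\sum_ii\,z_{v(u,i)},\]
where $u$ ranges over the vertices of $G_n$. Its kernel is a Tanner code \cite{T81}.

\begin{lemma}\label{bilinear}
Fix $F$ and $r$ and let $n$ be sufficiently large. Let $A$ be a finite-dimensional $F$-space and $\beta:A\times A\to\ker T$ a bilinear map, all of whose coordinates $\beta_v$ have rank at most $r$. Then there is a subspace $A_0$ of codimension at most $rd\sqrt n$ such that all but at most $n$ of the $\beta_v$ vanish on $A_0\times A_0$.
\end{lemma}

\begin{proof}
For subspaces $A_1,A_2$ of $A$, let $r_v$ be the rank of $\beta_v$ on $A_1\times A_2$ and put $\rho=\sum_vr_v$. Let $U_v=\{\beta_v(\cdot,a)\mid a\in A_2\}\subseteq A_1^*$, and define $U'_v\subseteq A_2^*$ symmetrically. Both have dimension $r_v$. Start with $A_1=A_2=A$. If a nonzero form lies in more than $\sqrt n$ of the $U_v$, replace $A_1$ by its kernel. This lowers $\rho$ by more than $\sqrt n$. Treat $A_2$ likewise. After at most $rd\sqrt n$ steps in all, both families are spread. Put $A_0=A_1\cap A_2$. It remains to show that now $\rho\leq n$.

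Fix a vertex $u$, abbreviate $v(u,i)$ to $i$, and choose $j$ with $r_j$ maximal. As $\sum_i\beta_i=0$, the $U_i$ with $i\neq j$ span $W_u$, and the $U'_i$ with $i\neq j$ span $W'_u$. Write $\beta_i(a,a')$ as a dot product $\varphi_i(a)\cdot\psi_i(a')$, where the components of $\varphi_i$ and $\psi_i$ are bases of $U_i$ and $U'_i$. We have $\sum_{i\neq j}(i-j)\beta_i=0$, and these coefficients are nonzero in $F$. So the images of $(\varphi_i)_{i\neq j}$ and $((i-j)\psi_i)_{i\neq j}$ are orthogonal subspaces, of dimensions $\dim W_u$ and $\dim W'_u$. Hence
\[\dim W_u+\dim W'_u\leq\sum_{i\neq j}r_i\leq\Bigl(1-\frac1d\Bigr)\sum_ir_i.\]
Sum over $u$ and apply Lemma~\ref{stars} to both families, with $\varepsilon=1/d$. This gives $2\rho-2n/d\leq2(1-1/d)\rho$, so $\rho\leq n$.
\end{proof}

Write $z^2$ for the coordinatewise square of $z\in F^V$. The \defn{syndrome} of $z$ is
\[\syn(z)=(Lz,\,Tz,\,Tz^2).\]
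There are $q^{50n}$ vectors and at most $q^{42n}$ syndromes.

\begin{proposition}\label{one-sided}
Fix $F$ and $r$ and let $n$ be sufficiently large. Let $S$ be a finite set and let $w:S\times S\to F^V$ be a map whose values all have the same syndrome. Suppose that for each $v$ the $S\times S$ matrix $w_v$ has at most $r$ distinct rows. Then $S$ can be partitioned into at most $q^{2rd\sqrt n}$ classes such that, for each class $S'$, the restriction of $w$ to $S'\times S'$ depends on at most one of its arguments.
\end{proposition}

\begin{proof}
Let $A$ be the space of vectors in $F^S$ whose coordinates sum to zero. The bilinear extensions of $w$ and $w^2$ map $A\times A$ into $\ker T$, and their coordinates have rank at most $r$. Apply Lemma~\ref{bilinear} to both, and let $A_0$ be the intersection of the two subspaces obtained. Put two members of $S$ in the same class when the difference of their unit vectors lies in $A_0$. There are at most $|A/A_0|\leq q^{2rd\sqrt n}$ classes.

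For at least $48n$ coordinates $v$, both bilinear forms vanish on $A_0\times A_0$. Fix such a $v$ and a class $S'$. Vanishing of the first form means that on $S'\times S'$ we can write $w_v(\omega,\omega')=f(\omega)+g(\omega')$. Vanishing of the second then says that
\[2\bigl(f(\omega_1)-f(\omega_2)\bigr)\bigl(g(\omega'_1)-g(\omega'_2)\bigr)=0\]
for all arguments in $S'$. So $f$ or $g$ is constant. Hence there is one argument, say the second, that at least $24n$ coordinates ignore. Then $w(\omega,\omega'_1)-w(\omega,\omega'_2)$ lies in $\ker L$ and has weight at most $26n$, so it is zero.
\end{proof}

\section{Solutions That Few Variables Cannot Detect}\label{detect}

Our aim in this section is the following theorem.

\begin{theorem}\label{graph-theorem}
For every $k$ there are a pattern $K$ and countable graph algebras $E\equiv_kE'$ such that $K$ has a solution in $E$ but none in $E'$.
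\end{theorem}

We begin by expressing the equation $\syn(z)=b$ as a pattern. It is essential that the graph in which we solve the pattern does not depend on $F$.

Pad $L$ and $T$ with zero rows to make them $V\times V$ matrices. A bipartite graph of maximum degree $\Delta$ is a union of $\Delta$ matchings, by K\"onig's theorem. So there are permutations $\sigma_1,\dots,\sigma_D$ of $V$, including the identity and with $D$ independent of $n$, such that each of the two matrices has the form
\[(Mz)_v=\sum_m\mu_m(v)\,z_{\sigma_mv}\qquad(\mu_m(v)\in\mathbb F_p).\]
Measure distance on $V$ in the graph that joins each $v$ to each $\sigma_mv$. A sequence of maps, one for each $n$, between sets of $V$-indexed words over fixed finite alphabets is \defn{local} if the output at $v$ depends only on $n$, $v$ and the input within a bounded distance of $v$. Composites of local maps are local, and $\syn$ is local. Under a local map each output coordinate depends on boundedly many input coordinates, and each input coordinate affects boundedly many output coordinates.

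Let $\Sigma=\{0,1\}^3$. A \defn{test} is a triple $\tau=(i,j,m)$ with $1\leq i,j\leq3$ and $1\leq m\leq D$. Functions $f,g:V\to\Sigma$ satisfy $\tau$ if $f(v)_i=g(\sigma_mv)_j$ for all $v$. We take as nonzero sorts a sort $*$ and two sorts $\tau^-,\tau^+$ for each test. The graph $\Gamma_n$ has vertex classes $c_0=V$ and $c_t=V\times\{t\}\times\Sigma$ for $t\neq0$, and has edges
\begin{itemize}
\item between $v$ and every $(v,t,\alpha)$,
\item between $(v,*,\alpha)$ and $(v,\tau^\pm,\alpha')$ when $\alpha\neq\alpha'$,
\item between $(v,\tau^-,\alpha)$ and $(\sigma_mv,\tau^+,\alpha')$ when $\tau=(i,j,m)$ and $\alpha_i\neq\alpha'_j$.
\end{itemize}
It has $\gamma n$ vertices, for an absolute constant $\gamma$. Its power set is a graph algebra, whose operations are local when we view subsets as $V$-indexed words.

\begin{lemma}\label{encode}
For each $F$ there are a pattern $K$, with $N$ vertices say, and local maps
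\[e_1,\dots,e_N:(F^3)^V\to\wp(\Gamma_n),\quad\enc:F^V\to\wp(\Gamma_n)^N,\quad\dec:\wp(\Gamma_n)^N\to F^V\]
with the following properties. Call a solution $\bar a$ of $K$ a \defn{$b$-solution} if $a_l\cap e_l(b)=\emptyset$ for all $l$. Then $\enc(z)$ is a $\syn(z)$-solution, and every $b$-solution $\bar a$ satisfies $\syn(\dec(\bar a))=b$.
\end{lemma}

\begin{proof}
Code field elements by bit strings of a fixed length, with every string coding some element. Whether $\syn(z)$ and $b$ agree at $v$ is a fixed Boolean function of the bits of $b_v$, of the $z_{\sigma_mv}$ and of the coefficients $\mu_m(v)$ of the two matrices. Compute it by a circuit of \textsc{nand} gates.

Introduce an unknown $f:V\to\Sigma$ for each bit position of $z$ and each node of the circuit. The first component of $f(v)$ is to hold the value of that bit or node at $v$. For a gate, the other two components are to hold its inputs. Tests express that the wires are correctly connected and that the appropriate input nodes hold shifted bits of $z$. The remaining requirements are that the gates compute correctly, that the other input nodes have their prescribed values, and that the output is $1$. These have the form $f(v)\in\Sigma_{f,v}$, where $\Sigma_{f,v}$ depends only on $n$, $f$, $v$ and $b_v$. Values for the unknowns that meet all these conditions yield a $z$ with $\syn(z)=b$, and conversely. Both passages are local.

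Give $K$ a vertex of sort $*$ for each unknown $f$, with $e_f(b)=\{(v,*,\alpha)\mid\alpha\notin\Sigma_{f,v}\}$. For each test $\tau$ required of $f$ and $g$, join $f$ to $g$ by a path through two new vertices, of sorts $\tau^-$ and $\tau^+$. For the new vertices let $e_l(b)=\emptyset$. Values for the unknowns give a $b$-solution, by copying $f$ and $g$ to the new vertices and taking graphs of functions. This defines $\enc$. Conversely, each member $a_l$ of a $b$-solution contains some $(v,t(l),\alpha)$ for every $v$. Selecting the least such $\alpha$, with a default if there is none, gives functions that meet all the conditions. This defines $\dec$.
\end{proof}

Now fix $k$, choose $F$ with $q\geq2^{(k+1)\gamma+1}$, and take $K$ from Lemma~\ref{encode}. For the moment we add constants $e_1,\dots,e_N$ to our graph algebras. A solution $\bar a$ is \defn{full} if $a_l\cdot e_l=0$ for all $l$.

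\begin{definition}
A \defn{stage} $\mathcal S$ gives, for each $n$, a finite probability space $\Omega_n$ with no null points, a map $b:\Omega_n\to(F^3)^V$, and maps $g_1,\dots,g_m:\Omega_n\to\wp(\Gamma_n)$, where $m$ is independent of $n$. Consider the product of the algebras $\wp(\Gamma_n)^{\Omega_n}$, with $e_l$ interpreted as $e_l(b)$, and identify two elements if they agree for all sufficiently large $n$. The algebra $E(\mathcal S)$ is the subalgebra generated by $g_1,\dots,g_m$.
\end{definition}

This is a countable graph algebra. Its elements are random subsets of $\Gamma_n$, given by terms in the $g_i$. For all large $n$, a full solution is a $b(\omega)$-solution at every $\omega\in\Omega_n$.

For random variables $X$ and $U$, let $\gs(X\mid U)$ be the probability of guessing $X$ from $U$, that is, the maximum of $\Pr[X=f(U)]$ over all functions $f$. It cannot decrease when information is added to $U$. We use two further elementary facts.
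\begin{enumerate}
\item[(G1)] If $U'$ takes at most $M$ values for each value of $U$, then $\gs(X\mid U,U')\leq M\gs(X\mid U)$.
\item[(G2)] If $U'$ and $X$ are independent given $U$, then $\gs(X\mid U,U')=\gs(X\mid U)$.
\end{enumerate}

\begin{definition}
Let $H$ be a finite subset of $E(\mathcal S)$. The pair $(\mathcal S,H)$ is \defn{safe} if, for every full solution $\bar a$ in $E(\mathcal S)$, the random vector $w=\dec(\bar a)$ satisfies
\[\gs(w\mid b)=O(q^{-n})\qquad\text{and}\qquad\gs(w\mid b,H)\leq2^{-n+o(n)}.\]
\end{definition}

If $(\mathcal S,H)$ is safe then the subalgebra $\langle H\rangle$ generated by $H$ has no full solution, since otherwise $w$ would be a function of $b$ and $H$.

\begin{lemma}\label{start}
There is a stage $\mathcal S_0$ such that $E(\mathcal S_0)$ has a full solution and $(\mathcal S_0,\emptyset)$ is safe.
\end{lemma}

\begin{proof}
Let $z$ be uniform on $\Omega_n=F^V$, let $b=\syn(z)$, and take the full solution $\enc(z)$ as generators. For any full solution, $w$ is a local function of $z$, and for large $n$ it has the same syndrome as $z$. So $w-z\in\ker L$. Changing one coordinate of $z$ changes $w-z$ in boundedly many coordinates, and hence for large $n$ does not change it at all. Thus $w-z$ is constant, and $\gs(w\mid b)\leq q^{42n}q^{-50n}$ by (G1).
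\end{proof}

The next construction takes two conditionally independent copies of a stage. This device is familiar from information theory \cite{ZY}.

\begin{lemma}\label{double}
For every stage $\mathcal S$ and $k$-tuple $\bar d$ in $E(\mathcal S)$, there are a stage $\mathcal S^+$ and embeddings $\iota_1,\iota_2:E(\mathcal S)\to E(\mathcal S^+)$ that agree on $\bar d$, such that whenever $(\mathcal S,H)$ is safe,
\begin{enumerate}
\item $(\mathcal S^+,\iota_1H)$ and $(\mathcal S^+,\iota_2H)$ are safe,
\item if $\bar d$ lies in $\langle H\rangle$, then $(\mathcal S^+,\iota_1H\cup\{\iota_2a\})$ is safe for every $a\in E(\mathcal S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
List as $\theta_1,\theta_2,\dots$ all $N$-tuples of terms in $2m$ variables. If $b(\omega)=b(\omega')$, let $\theta_i(\omega,\omega')$ be the value of $\theta_i$ at $(\bar g(\omega),\bar g(\omega'))$, and put $w_i=\dec(\theta_i)$. Call a set $S\subseteq\Omega_n$ on which $b$ is constant \emph{$i$-bad} if $\theta_i$ is a $b$-solution throughout $S\times S$ but $w_i$ depends on both arguments there.

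By locality, the row $w_i(\omega,\cdot)_v$ is determined by boundedly many bits of $\bar g(\omega)$. So by Proposition~\ref{one-sided} there is a constant $C_i$ such that, for large $n$, every $i$-bad set splits into at most $q^{C_i\sqrt n}$ parts, none of which has an $i$-bad subset.

Partition $\Omega_n$ according to the value of $(b,\bar d)$, and keep splitting classes that are $i$-bad for some $i\leq J$. Each $i$ is used at most once in the history of a class. So each original class ends in at most $q^{(C_1+\dots+C_J)\sqrt n}$ parts. Let $J$ tend to infinity with $n$, so slowly that the proposition applies to all $i\leq J$ and this bound is $2^{o(n)}$. Write $\kappa(\omega)$ for the final class of $\omega$.

Let $\Omega_n^+=\{(\omega,\omega')\mid\kappa(\omega)=\kappa(\omega')\}$. Give it the distribution under which $\omega$ and $\omega'$ each have the original law and are independent given $\kappa$. The stage $\mathcal S^+$ has the common value of $b$ and the generators $\bar g(\omega),\bar g(\omega')$. The two projections are surjective, so they induce embeddings $\iota_1,\iota_2$, which agree on $\bar d$.

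Suppose $\theta_i$ gives a full solution in $E(\mathcal S^+)$, and put $w=w_i$ and $w_0(\omega)=w(\omega,\omega)$. Since $\Omega_n^+$ contains the diagonal, $w_0$ is obtained by decoding a full solution in $E(\mathcal S)$. For large $n$ no class is $i$-bad, so $w(\omega,\omega')$ always equals $w_0(\omega)$ or $w_0(\omega')$. Hence for any $U$,
\[\gs(w\mid U)\leq\gs(w_0(\omega)\mid U)+\gs(w_0(\omega')\mid U).\]
Taking $U=b$ gives the first safety condition. For the second take $U=(b,H(\omega),a(\omega'))$, with $a=0$ for the first half of part (1). By (G1), (G2) and the choice of $q$,
\begin{align*}
\gs(w_0(\omega')\mid U)&\leq2^{\gamma n}\gs(w_0(\omega')\mid\omega)=2^{\gamma n}\gs(w_0\mid\kappa)\\
&\leq2^{(k+1)\gamma n+o(n)}\gs(w_0\mid b)\leq2^{-n+o(n)}.
\end{align*}
In part (1) the other summand is just $\gs(w_0\mid b,H)$. In part (2), the tuple $\bar d$ is a function of $(b,H)$, and so
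\begin{align*}
\gs(w_0(\omega)\mid U)&\leq\gs(w_0(\omega)\mid b,H(\omega),\omega')\\
&=\gs(w_0\mid b,H,\kappa)\leq2^{o(n)}\gs(w_0\mid b,H).
\end{align*}
In both cases this is at most $2^{-n+o(n)}$. The claim for $\iota_2H$ follows by symmetry.
\end{proof}

We now iterate the doubling, using a form of Robinson's finite forcing \cite{Hod}.

\begin{proof}[Proof of Theorem~\ref{graph-theorem}]
Fix one doubling for each pair $(\mathcal S,\bar d)$. An \emph{arrow} is a composite, possibly empty, of the embeddings $\iota_1$ and $\iota_2$. For formulas built using $\wedge$, $\neg$ and $\exists$, with parameters in $E(\mathcal S)$, define forcing as follows. The stage $\mathcal S$ forces
\begin{itemize}
\item an atomic formula if it holds in $E(\mathcal S)$,
\item $\varphi\wedge\psi$ if it forces both $\varphi$ and $\psi$,
\item $\exists x\,\varphi(x)$ if it forces $\varphi(a)$ for some $a\in E(\mathcal S)$,
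\item $\neg\varphi$ if no arrow leads from $\mathcal S$ to a stage that forces the image of $\varphi$.
\end{itemize}
By induction on formulas, arrows preserve forcing.

Starting from Lemma~\ref{start}, we build a sequence of safe pairs $(\mathcal S_i,H_i)$ joined by arrows, which we regard as inclusions, with $H_0\subseteq H_1\subseteq\cdots$. There are two kinds of task.
\begin{enumerate}
\item Given $\varphi$ with parameters in $E(\mathcal S_i)$, if $\mathcal S_i$ does not force $\neg\varphi$, follow an arrow to a stage that forces $\varphi$, carrying $H_i$ along.
\item Given $\varphi(x,\bar d)$ with $\bar d\in\langle H_i\rangle^k$, if $\mathcal S_i$ forces $\varphi(a,\bar d)$ for some $a$, double over $\bar d$. Use $\iota_1$ as the next arrow, and add $\iota_2a$ to $H_i$.
\end{enumerate}
Both preserve safety, by Lemma~\ref{double}. In the second, the new stage forces $\varphi(\iota_2a,\bar d)$, because $\iota_2$ is also an arrow and agrees with $\iota_1$ on $\bar d$. Only countably many tasks arise, and we attempt each of them infinitely often.

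Let $E=\bigcup_iE(\mathcal S_i)$ and $E'=\bigcup_i\langle H_i\rangle$. Then $E$ has a full solution and $E'$ has none. By induction, a formula holds in $E$ if and only if some $\mathcal S_i$ forces it, where the first kind of task handles negation. So by the second kind, if $\bar d\in(E')^k$ and $E\models\exists x\,\varphi(x,\bar d)$, then there is a witness in $E'$. Every subformula of a $k$-variable formula has at most $k$ free variables, so the Tarski--Vaught induction gives $E\equiv_kE'$.

It remains to remove the constants $e_l$. Replace $E$ by $E\times\wp\{1,\dots,N\}$, with the old sorts $(c_t,\emptyset)$, new sorts $c_{s+l}=(0,\{l\})$, and
\[\D(a,I)=\Bigl(\D a+\sum_{l\in I}(c_0+e_l),\ \{l\mid a\cdot(c_0+e_l)\neq0\}\Bigr).\]
Do the same to $E'$. The results are graph algebras, and are $\equiv_k$-equivalent by Lemma~\ref{interpret}. Attach to each vertex $l$ of $K$ a new neighbour of sort $s+l$. A solution must assign $c_{s+l}$ to this neighbour, and the new edge then says that $a_l\cdot e_l=0$. So solutions of the new pattern correspond to full solutions of the old one.
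\end{proof}

\section{Relation Algebras from Schemes}\label{schemes}

In this section we show how to complete a partial, many-sorted composition table to a relation algebra, in such a way that a model of the table extends to a weak representation. The free atoms that we add serve the same purpose as the white and black atoms of the rainbow construction \cite{HH}.

\begin{definition}
A \defn{scheme} consists of the following.
\begin{enumerate}
\item A finite set of \defn{roles}, with a symmetric irreflexive adjacency relation. Some unordered adjacent pairs are designated as \defn{soft}.
\item For adjacent $i,j$, a countable nontrivial Boolean algebra $A_{ij}$ with top $1_{ij}$, and mutually inverse isomorphisms $a\mapsto\breve a$ between $A_{ij}$ and $A_{ji}$.
\item For pairwise adjacent $i,j,l$, an operation $\circ:A_{ij}\times A_{jl}\to A_{il}$. A triple $(a,b,c)\in A_{ij}\times A_{jl}\times A_{li}$ is \defn{consistent} if $(a\circ b)\cdot\breve c\neq0$. Consistency must be invariant under cyclic rotation and under the reversal $(a,b,c)\mapsto(\breve c,\breve b,\breve a)$.
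\item A set of \defn{rules}. A rule is an undirected $4$-cycle on distinct, pairwise adjacent roles, at most one of whose four sides is soft.
\end{enumerate}
\end{definition}

If $i,j,l,j'$ is a rule, read in either direction from any starting point, then $(i,j,l)$ and $(i,j',l)$ are \defn{opposite rule paths}. A rule path is \defn{strict} if neither of its sides is soft. So of two opposite paths, at least one is strict. A \defn{free atom} is a set of rule paths, no two of which are opposite. Its converse is obtained by reversing each path.

We now define the algebra $\mathfrak A$ of a scheme. Its Boolean part is the product of all the $A_{ij}$ and the finite Boolean algebra whose atoms are the free atoms and a self-converse atom $1'$. Nonzero elements of the $A_{ij}$ are \defn{special}. Special elements, free atoms and $1'$ are \defn{pure}. Every element is the sum of its \defn{pieces}, namely its nonzero projections to the $A_{ij}$ together with the free atoms and $1'$ that lie below it.

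A triple in $A_{ij}\times A_{jl}\times A_{li}$ is \defn{genuine}. We extend consistency from genuine triples to all pure triples.
\begin{itemize}
\item A rotation of $(a,b,1')$ is consistent if and only if $a\cdot\breve b\neq0$.
\item Any other non-genuine triple is consistent unless it has a rotation $(a,b,c)$ such that $a\in A_{ij}$ and $b\in A_{jl}$ for a rule path $(i,j,l)$, and either $\breve c$ is a free atom not containing this path, or $c$ is special and the path is strict.
\end{itemize}
In the second clause, a special element matters only through the factor to which it belongs. For pure $a,b$, let $a\compo b$ be the element such that, for pure $c$, we have $(a\compo b)\cdot\breve c\neq0$ exactly when $(a,b,c)$ is consistent. Extend $\compo$ by summing over pieces. Consistency is invariant under rotation and reversal, and is additive in each argument. So $\mathfrak A$ satisfies all the relation algebra axioms except possibly associativity.

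\begin{lemma}\label{rules}
Let $a\in A_{ij}$ and $b\in A_{jl}$, where $i,j,l$ are pairwise adjacent. Then $(a\compo b)\cdot1_{il}=a\circ b$. If $i,j,l,j'$ is a rule, $a'\in A_{ij'}$ and $b'\in A_{j'l}$, then $(a\compo b)\cdot(a'\compo b')\leq1_{il}$.
\end{lemma}

\begin{proof}
The first statement holds by definition. For the second, $1'$ is excluded because $i\neq l$. No free atom contains both paths. Whichever path is strict excludes all special elements outside $A_{il}$.
\end{proof}

A triple $(a,b,c)$ is \defn{balanced} if $\breve c\leq a\compo b$, and likewise for its rotations. Note that a consistent non-genuine pure triple not containing $1'$ is automatically balanced.

\begin{definition}
A \defn{model} of a scheme is a countable graph $\mathbb K$ in which each node has a role and edges join nodes of adjacent roles. An edge $(u,v)$ with roles $(i,j)$ has a nonzero label $\lambda(u,v)\in A_{ij}$, which must be an atom unless $ij$ is soft, and $\lambda(v,u)$ is its converse. We require the following.
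\begin{enumerate}
\item[(M1)] The labels around every triangle are balanced.
\item[(M2)] If $\lambda(u,w)\leq a\circ b$, then there is a node $v$, joined to $u$ and $w$, with $\lambda(u,v)\leq a$ and $\lambda(v,w)\leq b$.
\item[(M3)] If the roles around a $4$-cycle form a rule, then both its diagonals are edges.
\item[(M4)] Every special element lies above some label.
\end{enumerate}
\end{definition}

\begin{proposition}\label{compile}
If a scheme has a model $\mathbb K$, then its algebra $\mathfrak A$ is a weakly representable relation algebra.
\end{proposition}

\begin{proof}
A \emph{network} is a set with a pure label $\lambda(u,v)$ on every ordered pair, such that $\lambda(v,u)$ is the converse of $\lambda(u,v)$, the label $1'$ occurs exactly on loops, and all triangles are balanced. It is \emph{covered} if every special edge is an edge of some copy of $\mathbb K$ inside it. A \emph{rule cycle} is a $4$-cycle whose labels lie in $A_{ij},A_{jl},A_{lj'},A_{j'i}$, in that order, for some rule $i,j,l,j'$. We use three constructions.

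\emph{Completing.} Suppose that only some pairs are labelled, that all fully labelled triangles are balanced, and that no unlabelled pair is a diagonal of a rule cycle. Label each unlabelled pair $(u,w)$ of distinct nodes with the set of rule paths $(i,j,l)$ for which some $v$ has $\lambda(u,v)\in A_{ij}$ and $\lambda(v,w)\in A_{jl}$. By assumption this is a free atom. A newly labelled triangle is not genuine. If two of its sides form a rule path, the third was labelled so as to contain it. So we obtain a network.

\emph{Gluing.} Suppose an edge $(u,v)$ of a network carries a label that occurs in $\mathbb K$, and lies in no genuine triangle. Attach a new copy of $\mathbb K$ along this edge. Every fully labelled triangle lies in the old network or in the copy. A rule cycle inside either part has labelled diagonals, by (M3). Any other rule cycle passes through a new node, $u$, an old node $w$ and $v$, in that order. But then $u,w,v$ would be a genuine triangle. So we can complete to a network.

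\emph{Adding a node.} Suppose a network is covered, $u\neq w$, and $(a,b,\lambda(w,u))$ is a consistent non-genuine pure triple not containing $1'$. By (M4) we may shrink $a$ and $b$, where they are special, to labels of $\mathbb K$. Add a node $v$ with $\lambda(u,v)=a$ and $\lambda(v,w)=b$. A rule cycle through $v$ would have the form $u,v,w,v'$. Both triangles on its diagonal $(u,w)$ are balanced, so Lemma~\ref{rules} would make our triple genuine. Hence we can complete. Then glue along $(u,v)$ and $(v,w)$ in turn, if they are special. Neither lies in a genuine triangle when its turn comes, and the result is a covered network. In the same way we can add a node joined to a single given node by a label below any given pure element other than $1'$.

We claim that if $c=\lambda(u,w)\leq a\compo b$ in a covered network, then some covered extension has a node $v$ with $\lambda(u,v)\leq a$ and $\lambda(v,w)\leq b$. If $u=w$ then $a\cdot\breve b\neq0$, and we take $v=u$ or add a node joined to $u$.

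Let $u\neq w$. Say that pieces $a'$ of $a$ and $b'$ of $b$ \emph{contribute} if $(a'\compo b')\cdot c\neq0$. If some contributing pair omits $1'$ and does not form a genuine triple with $\breve c$, we add a node. Suppose there is no such pair. It is then enough to find a single pair with $c\leq a'\compo b'$. For if $a'$ or $b'$ is $1'$ we take $v$ to be $u$ or $w$, and otherwise we apply (M2) in a copy of $\mathbb K$ containing the edge $(u,w)$. Such a pair certainly exists if $c$ is an atom.

So let $c\in A_{il}$ with $il$ soft. Define the \emph{apex} of a contributing pair to be $i$ if $a'=1'$, to be $l$ if $b'=1'$, and to be $j$ if $a'\in A_{ij}$ and $b'\in A_{jl}$. Distinct pairs have distinct apexes. If there were two, we could name their apexes $j\neq j'$ so that $j\neq i$ and $j'\neq l$. Then $a$ has a piece $a'\in A_{ij}$ and $b$ has a piece $b''\in A_{j'l}$. The triple $(a',b'',\breve c)$ is not genuine and consists of special elements. Any rule path in it includes the soft side $il$, so is not strict. Thus the triple is consistent, contrary to our supposition. So just one pair contributes, and the claim follows.

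Starting from a single node, take the union of a chain of covered networks that meets all these countably many demands. Put
\[a^\theta=\{(u,v)\mid\lambda(u,v)\leq a\}.\]
This map respects $0$, $1$, $\cdot$, $1'$ and converse. It respects composition because triangles are balanced and all demands are met. Every nonzero $a$ lies above a label, since $1'\leq a\compo\breve a$. Applying this to $a\cdot-b$ shows that $\theta$ is injective. Finally, $\compo$ is associative because composition of relations is.
\end{proof}

\section{The Scheme of a Pattern}\label{pattern}

Throughout this section $E$ is a countable graph algebra with sorts $0,\dots,s$, and $K$ is a pattern. We define a scheme whose algebra is weakly representable exactly when $K$ has no solution in $E$. A solution will force any weak representation to contain a certain finite configuration, which the scheme forbids.

Let $K^+$ be $K$ with two new vertices $\rp$ and $\rQ$, adjacent to each other and to all other vertices. Each is given a new sort, with the same name. A \defn{marked structure} is a set of \defn{points} with
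\begin{itemize}
\item one of the sorts $\rp,\rQ,1,\dots,s$ for each point,
\item a reflexive symmetric relation $Y$,
\item one of the marks \emph{pass}, \emph{fail}, \emph{both} for each unordered pair of points of different sorts.
\end{itemize}
Points of sorts $1,\dots,s$ are \defn{ordinary}. A \defn{configuration} is a sort-preserving map from the vertices of $K^+$ to pairwise $Y$-related points, under which every edge is marked \emph{pass}. Its image has at least four points.

The finite marked structures without configurations can be amalgamated by adding no new $Y$-related pairs. So they have a Fra\"iss\'e limit $\mathbb B$. The orbit of a tuple under the automorphisms of $\mathbb B$ is determined by its isomorphism type. Every marked structure with at most three points embeds in $\mathbb B$.

\subsection*{Roles}
There is an \defn{inner} role for each nonempty set $I$ of vertices of $K^+$. Its \defn{objects} are the sort-preserving maps $I\to\mathbb B$. We write $i$ for the role $\{i\}$ and identify its objects with points. For $1\leq t\leq s$ there is a role $\rz_t$, whose objects are the points of sort $t$. These roles and the inner ones are \defn{concrete}. There are two further roles, $\rx$ and $\ry$.

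The following list says which concrete roles are adjacent, and which of their objects are \defn{joined}.
\begin{itemize}
\item Two distinct inner roles, two distinct roles $\rz_t,\rz_{t'}$, and $\rz_t$ with $\rp$ or $\rQ$. All pairs of objects are joined.
\item $\rz_{t(l)}$ and $l$, for a vertex $l$ of $K$. Equal points are joined.
\item $\rz_{t(l)}$ and $\{l,j\}$, for an edge $lj$ of $K$. A point $u$ is joined to $\mu$ if $\mu(l)=u$ and the pair $\mu(l),\mu(j)$ is marked \emph{pass}.
\end{itemize}
The Boolean algebra for such a pair of roles consists of the unions of orbits of joined pairs, except that for $\rz_t,\rz_{t'}$ we leave out the orbits marked \emph{both}. Converse is converse of relations. A triple for three concrete roles is consistent if it is realised by three objects. So $\circ$ is composition of relations, cut down to the top element of the appropriate algebra.

The role $\rx$ is adjacent to $\ry$, $\rp$, $\rQ$ and each $\rz_t$. The role $\ry$ is also adjacent to each $\rz_t$ and each singleton inner role. Let $A_{\rx\rz_t}$ be the algebra of elements of $E$ below $c_t$. Let $A_{\rx\ry}$ be the algebra of elements below $c_0$ with one new atom $\nu$ adjoined. Their converses are copies of them, and we use the same names for corresponding elements. The other algebras involving $\rx$ or $\ry$ have two elements.

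The table below says when a triple of nonzero elements involving $\rx$ or $\ry$ is consistent. In it $g$ is the element on the side $\rx\ry$, and $a,a'$ are those on the sides $\rx\rz_t,\rx\rz_{t'}$. The element on the side between two concrete roles is $e$.
\begin{center}
\begin{tabular}{ll}
roles & condition\\\hline
$\rx,\ry,\rz_t$ & $\nu\leq g$ or $g\cdot\D a\neq0$\\
$\rx,\ry$ and $\rp$ or $\rQ$ & $g\neq\nu$\\
$\rx,\rp,\rQ$ & none\\
$\rx,\rz_t$ and $\rp$ or $\rQ$ & $e$ contains a pair marked \emph{pass}\\
$\rx,\rz_t,\rz_{t'}$ & $e$ contains a pair marked \emph{pass}, or $a\cdot\D a'\neq0$\\
$\ry$ and two concrete roles & $e$ contains a $Y$-related pair
\end{tabular}
\end{center}
These conditions determine the operations $\circ$. For example, if $a\neq0$ then $a\circ1_{\rz_t\ry}=\nu+c_0\cdot\D a$.

The soft pairs are $\rx\ry$, the $\rx\rz_t$ and the $\rz_t\rz_{t'}$. Call a pair of roles \defn{complete} if it is $\rx\ry$ or comes under the first item of the list above. The rules are the cycles $\ry,\rz_{t(l)},l,\rp$, together with all $4$-cycles on pairwise adjacent roles that have at most one soft side and two complete diagonals.

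Write $\mathfrak A(E,K)$ for the algebra of this scheme.

\begin{lemma}\label{negative}
If $K$ has a solution in $E$, then no injective map from $\mathfrak A(E,K)$ to binary relations respects intersection, composition and converse.
\end{lemma}

\begin{proof}
Let $\bar a$ be a solution and suppose $\theta$ is such a map. Write $uv\in a$ for $(u,v)\in a^\theta$. We will choose members of the base of $\theta$, each with an intended role. Call $u$ and $v$ \emph{linked} if $uv$ belongs to the top element for their roles. By Lemma~\ref{rules} we have three forms of inference.
\begin{itemize}
\item If $uw\in c\leq a\circ b$, we may \emph{insert} $v$ with $uv\in a$ and $vw\in b$.
\item If the sides of a $4$-cycle are linked and its roles form a rule, then its diagonals are linked.
\item If $u,w$ are linked, $uv\in a$ and $vw\in b$, then $uw\in a\circ b$. We say this follows \emph{via} $v$.
\end{itemize}
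For distinct vertices $i,j$ of $K^+$, let $G_{ij}\in A_{ij}$ consist of the pairs that are $Y$-related and, if $ij$ is an edge, marked \emph{pass}. By injectivity there are $v_\rp,v_\rQ$ with $v_\rp v_\rQ\in G_{\rp\rQ}$ and $v_\rp v_\rQ\notin0$.

Insert $x$ and $y$, of roles $\rx$ and $\ry$, each linked to $v_\rp$ and $v_\rQ$. The cycle $x,v_\rp,y,v_\rQ$ links $x$ to $y$, and via $v_\rp$ we get $xy\in c_0$. Since $c_0\leq\D a_l$, we can insert $z_l$ of role $\rz_{t(l)}$, linked to $y$, with $xz_l\in a_l$. The cycle $x,z_l,y,v_\rp$ links $z_l$ to $v_\rp$. Via $x$ and via $y$, the pair $z_lv_\rp$ belongs to the element consisting of the $Y$-related pairs marked \emph{pass}. The same holds for $z_lv_\rQ$. If $lj$ is an edge of $K$, the cycle $z_l,v_\rp,z_j,v_\rQ$ links $z_l$ to $z_j$. As $a_l\cdot\D a_j=0$, it follows via $x$ that $z_lz_j$ belongs to the element consisting of the pairs marked \emph{pass}.

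Next insert $v_l$ of role $l$, linked to $z_l$ and $y$. The cycle $y,z_l,v_l,v_\rp$ links it to $v_\rp$, and then $v_l,z_l,v_\rQ,v_\rp$ links it to $v_\rQ$. Via $z_l$ we get $v_lv_\rp\in G_{l\rp}$ and $v_lv_\rQ\in G_{l\rQ}$. For $l\neq j$, the cycle $v_l,v_\rp,v_j,v_\rQ$ links $v_l$ to $v_j$, and via $y$ this pair belongs to the element defined by $Y$.

If $lj$ is an edge of $K$, insert $m$ of role $\{l,j\}$, linked to $z_l$ and $z_j$. The cycle $m,z_l,v_\rp,z_j$ links it to $v_\rp$, and similarly it is linked to $v_\rQ$. Cycles through $v_\rp$ and $v_\rQ$ then link it to $v_l$ and $v_j$. Via $z_l$, the pair $mv_l$ belongs to the set of $(\mu,u)$ such that $\mu$ is marked \emph{pass} and $\mu(l)=u$, and likewise for $mv_j$. So via $m$, the pair $v_lv_j$ belongs to the element defined by \emph{pass}. We have now shown that
\[v_iv_j\in G_{ij}\qquad\text{for all distinct vertices $i,j$ of $K^+$.}\]

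For $i\in I$, let $P_{Ii}=\{(\mu,u)\mid\mu(i)=u\}$. Enlarging $I$ by one vertex at a time, we find $w_I$ of role $I$, for $|I|\geq2$, that is linked to every $v_i$ and has $w_Iv_i\in P_{Ii}$ for $i\in I$. Begin with $I=\{\rp\}$ and $w_I=v_\rp$. Let $j\notin I$ and $I'=I\cup\{j\}$, and let $R\in A_{I'I}$ be the restriction relation. Then $1_{Ij}=\breve R\circ P_{I'j}$, so we can insert $w_{I'}$ with $w_{I'}w_I\in R$ and $w_{I'}v_j\in P_{I'j}$. The cycles $w_{I'},w_I,v_i,v_j$ supply the remaining links. The remaining projections follow via $w_I$, or at the first step from $R=P_{I'\rp}$.

Finally let $I$ contain every vertex and put $w=w_I$. For $i\neq j$ with $j\neq\rp$ we have $wv_j\in P_{Ij}\cdot(P_{Ii}\circ G_{ij})$. So via $v_j$,
\[wv_\rp\in\{(\mu,u)\mid(\mu(i),\mu(j))\in G_{ij}\}.\]
The meet of all these elements is $0$, because $\mathbb B$ has no configuration. Thus $v_\rp w\in0$, and so $v_\rp v_\rQ\in0\compo1_{I\rQ}=0$. This contradicts the choice of $v_\rp$ and $v_\rQ$.
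\end{proof}

\begin{lemma}\label{positive}
If $K$ has no solution in $E$, then the scheme has a model.
\end{lemma}

\begin{proof}
The concrete nodes of the model are the objects of the concrete roles, with a separate copy for each role, and joined objects form edges. An edge is labelled by its orbit. The exception is a $\rz_t\rz_{t'}$-edge marked \emph{both}, whose label is the sum of the \emph{pass} atom and the \emph{fail} atom with the same value of $Y$.

We check (M1) and (M2) for three concrete roles. Where only orbits are involved they follow from homogeneity. Suppose an edge is marked \emph{both}. The third role is $\rp$, $\rQ$, some $\rz_{t''}$ or some $\{l,j\}$. In the first three cases every triple of atoms is consistent and every extension by one point is realised in $\mathbb B$, so both conditions hold. In the last case the edge lies in no triangle. Nor does (M2) demand one, since the \emph{fail} atom is not below any composition through $\{l,j\}$.

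We must add $\rx$-nodes and $\ry$-nodes. Each will have a set of points as its \emph{neighbours}, and is joined to the copies of these points in all roles adjacent to its own. Every $\rx$-node will be joined to every $\ry$-node, with label either $\nu$ or a nonzero element below $c_0$. Then (M3) is automatic. By the table, the triangles containing such nodes are balanced exactly when the following hold.
\begin{enumerate}
\item[(a)] The neighbours of a $\ry$-node are pairwise $Y$-related.
\item[(b)] If $x$ and $y$ share a neighbour of sort $\rp$ or $\rQ$, then $\lambda(x,y)\neq\nu$.
\item[(c)] If $x$ and $y$ share an ordinary neighbour $z$ and $\lambda(x,y)\neq\nu$, then $\lambda(x,y)\leq\D\lambda(x,z)$ and $\lambda(x,z)\leq\D\lambda(x,y)$.
\item[(d)] Two neighbours of an $\rx$-node, exactly one of which is ordinary, are marked \emph{pass}.
\item[(e)] Let $z,z'$ be ordinary neighbours of $x$ of different sorts, with labels $a,a'$. If they are marked \emph{both} then $a\cdot\D a'\neq0$. If they are marked \emph{fail} then $a\leq\D a'$ and $a'\leq\D a$.
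\end{enumerate}

Consider an instance of (M2) on an edge $(u,w)$ in which one of the three roles is $\rx$ or $\ry$. We can shrink the two demanded elements to permissible labels so that the triangle satisfies (a)--(e). Indeed, a demanded element between concrete roles is shrunk to an atom meeting the condition in the table, marked \emph{pass} if possible. A demanded element on the side $\rx\ry$ is shrunk to $\nu$ if the third role is $\rz_t$ and this is possible, and otherwise to its part below $c_0$. If (c) or (e) now imposes a condition on two elements of $E$, replace each that is not the given label by its meet with $\D$ of the other, and apply \eqref{conj}.

We build the points and the $\rx$-nodes and $\ry$-nodes together, one at a time. Labels, marks and neighbourhoods among existing items never change. There are three kinds of step.

\emph{Step A: adding a point $v$ over an edge $(u,w)$ that has an $\rx$-node or $\ry$-node as an end.} If the demand is for a point equal to the other end, it is already met. Otherwise $v$ is new. It becomes a neighbour of just those $\rx$-nodes and $\ry$-nodes that are ends of the edge, and its labels to $u$ and $w$ are those demanded. Let $v'$ be any other point. We make $v$ and $v'$ be $Y$-related exactly when an end is a $\ry$-node having $v'$ as a neighbour. If their sorts differ, we mark them \emph{pass} when an end is an $\rx$-node $x$ having $v'$ as a neighbour and either
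\begin{itemize}
\item exactly one of $v,v'$ is ordinary, or
\item both are ordinary and $\lambda(x,v)\cdot\D\lambda(x,v')=0$.
\end{itemize}
In all other cases we mark them \emph{both}.

\emph{Step B: adding an $\rx$-node or $\ry$-node $v$ over an edge $(u,w)$.} Its neighbours are the points among $u,w$, and its labels to $u$ and $w$ are those demanded. Each remaining pair $(x,y)$ containing $v$ is labelled $\nu$ if $x$ and $y$ share no neighbour of sort $\rp$ or $\rQ$. Otherwise they share at most one ordinary neighbour. The label is $c_0\cdot\D\lambda(x,z)$ if they share such a neighbour $z$, and $c_0$ if they do not. Condition (c) holds by \eqref{conj}, because $\lambda(x,z)\leq\D c_0$.

\emph{Step C: extending the marked structure.} Given a finite set of points and a configuration-free extension of it by one point, add such a point. It is $Y$-related to no other existing point and is a neighbour of nothing.

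Each step preserves (a)--(e). We show that no configuration ever appears. The key fact is that an $\rx$-node or $\ry$-node has at most two neighbours older than itself. Any younger neighbour was added by Step A over an edge having that node as an end.

\emph{Claim.} Suppose a $\ry$-node $y$ has neighbours $u_\rp$, $u_\rQ$ and $z$, of sorts $\rp$, $\rQ$ and an ordinary sort, that are pairwise marked \emph{pass}. Then $z$ was added over an edge $(x,y)$, at a time when $u_\rp$ and $u_\rQ$ were already neighbours of $x$, and $c_0\leq\D\lambda(x,z)$.

The youngest of $y,u_\rp,u_\rQ,z$ is not $y$. So it is a point, added over an edge with end $y$. It received two \emph{pass} marks, so the other end is an $\rx$-node $x$ having the other two points as neighbours. This point is $z$, since otherwise $u_\rp,u_\rQ$ would be marked \emph{both}. For the same reason, the youngest of $x,y,u_\rp,u_\rQ$ is $x$ or $y$. That node was added over $(u_\rp,u_\rQ)$, so Step B gave $\lambda(x,y)=c_0$. The claim now follows from (c).

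Suppose a configuration $(u_\rp,u_\rQ,z_1,\dots,z_N)$ appears for the first time. This cannot happen in Steps B or C. So it happens in Step A, and the new point is $Y$-related to at least three others. Hence one end of the edge is a $\ry$-node $y$, and all points of the configuration are neighbours of $y$. By the claim, each $z_l$ was added over an edge $(x_l,y)$, and $a_l=\lambda(x_l,z_l)$ satisfies $c_0\leq\D a_l$.

Let $lj$ be an edge of $K$, with $z_l$ younger than $z_j$. They are marked \emph{pass}, so $z_j$ is a neighbour of $x_l$ and $a_l\cdot\D\lambda(x_l,z_j)=0$. Now $z_j$ is the youngest of the three neighbours $u_\rp,u_\rQ,z_j$ of $x_l$, so it is younger than $x_l$. It was therefore added over an edge with end $x_l$, which means $x_l=x_j$. Hence $a_l\cdot\D a_j=0$. So $\bar a$ is a solution of $K$, contrary to hypothesis.

Schedule the steps so that each of the countably many demands and extensions is eventually handled. By Step C the points then form a copy of $\mathbb B$, and (M1)--(M3) hold. Condition (M4) is clear for concrete roles. For the other pairs it follows from (M2), because every nonzero element for such a pair occurs in a consistent triple whose third side has already been realised. First insert $\rx$-nodes and $\ry$-nodes over concrete edges, and then insert $\rx$-nodes over $\ry\rp$-edges and $\ry\rz_t$-edges.
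\end{proof}

\section{Non-axiomatisability}\label{main}

We now combine the two constructions and draw the consequences.

\begin{theorem}\label{main-theorem}
For every $k$ there are countable relation algebras $\mathfrak A\equiv_k\mathfrak A'$ such that $\mathfrak A'$ is weakly representable, while no injective map from $\mathfrak A$ to binary relations respects intersection, composition and converse. Hence $\wRRA$ has no first-order axiomatisation with finitely many variables, even relative to the class of all relation algebras.
\end{theorem}

\begin{proof}
We may assume $k\geq3$. By Theorem~\ref{graph-theorem} there are $K$ and $E\equiv_{2k}E'$ such that $K$ has a solution in $E$ but none in $E'$. Put $\mathfrak A=\mathfrak A(E,K)$ and $\mathfrak A'=\mathfrak A(E',K)$.

The components of an element of $\mathfrak A$ in $A_{\rx\ry}$ and the $A_{\rx\rz_t}$, apart from $\nu$, together make up one element of $E$. The converse components make up another. The remaining data range over a finite set that depends only on $K$ and the number of sorts. The operations are given by terms of $E$, with cases depending on these data and on whether certain terms are zero. So Lemma~\ref{interpret} applies with $m=2$, and $\mathfrak A\equiv_k\mathfrak A'$.

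By Lemma~\ref{positive} and Proposition~\ref{compile}, the algebra $\mathfrak A'$ is a weakly representable relation algebra. As $k\geq3$, the algebra $\mathfrak A$ is also a relation algebra, and Lemma~\ref{negative} applies to it.
\end{proof}

A sentence of quantifier depth $k$ can be rewritten with $k$ variables. So we obtain the following, whose first part answers \cite[Problem~1]{AHM}.

\begin{corollary}
The variety $\wRRA$ has no equational basis in finitely many variables, and no first-order axiomatisation of bounded quantifier depth.
\end{corollary}

Taking reducts strengthens, for these signatures, the non-finite axiomatisability results of \cite{H91,HM00}.

\begin{corollary}
Let $\{\cdot,\compo,\breve{\ }\,\}\subseteq\sigma\subseteq\{0,1,\cdot,1',\compo,\breve{\ }\,\}$. The class of $\sigma$-algebras isomorphic to algebras of binary relations has no first-order axiomatisation with finitely many variables.
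\end{corollary}

\begin{proof}
The $\sigma$-reducts of $\mathfrak A$ and $\mathfrak A'$ satisfy the same $k$-variable sentences, and only the second belongs to the class.
\end{proof}

\begin{corollary}
For no finite $k$ is $\wRRA$ definable in the $k$-variable infinitary logic $L^k_{\infty\omega}$.
\end{corollary}

\begin{proof}
Take $\omega$-saturated elementary extensions of $\mathfrak A$ and $\mathfrak A'$. Since $\wRRA$ is a variety \cite{P09}, exactly one of them belongs to it. By saturation, the pairs of tuples of length at most $k$ that satisfy the same $k$-variable formulas form a back-and-forth system for the $k$-pebble game. So the extensions agree on $L^k_{\infty\omega}$.
\end{proof}

The model built in Lemma~\ref{positive} has an edge labelled by the whole of $c_0$, and edges labelled by the sum of a \emph{pass} atom and a \emph{fail} atom. A representation that respects union cannot leave an edge undecided in this way. Our argument therefore does not answer the following questions, which appear in \cite[Problem~1]{HH} and \cite[Problem~6]{AHM} respectively.

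\begin{problem}
Does $\RRA$ have a first-order axiomatisation with finitely many variables?
\end{problem}

\begin{problem}
Does $\RRA$ have such an axiomatisation relative to $\wRRA$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AHM} J.~F. Alm, R.~Hirsch and R.~D. Maddux, \emph{There is no finite-variable equational axiomatization of representable relation algebras over weakly representable relation algebras}, Review of Symbolic Logic \textbf{9} (2016); arXiv:1310.5076.

\bibitem{A94} H.~Andr\'eka, \emph{Weakly representable but not representable relation algebras}, Algebra Universalis \textbf{32} (1994), 31--43.

\bibitem{BS} \'A.~Backhausz and B.~Szegedy, \emph{On large-girth regular graphs and random processes on trees}, Random Structures and Algorithms \textbf{53} (2018); arXiv:1406.4420.

\bibitem{EH} R.~Egrot and R.~Hirsch, \emph{First-order axiomatisations of representable relation algebras need formulas of unbounded quantifier depth}, Journal of Symbolic Logic \textbf{87} (2022); arXiv:2008.01329.

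\bibitem{G63} R.~G. Gallager, \emph{Low-density parity-check codes}, MIT Press, 1963.

\bibitem{H91} M.~Haiman, \emph{Arguesian lattices which are not type-1}, Algebra Universalis \textbf{28} (1991), 128--137.

\bibitem{HH} R.~Hirsch and I.~Hodkinson, \emph{Relation algebras by games}, North-Holland, 2002.

\bibitem{Hod} W.~Hodges, \emph{Building models by games}, Cambridge University Press, 1985.

\bibitem{HM00} I.~Hodkinson and Sz.~Mikul\'as, \emph{Axiomatizability of reducts of algebras of relations}, Algebra Universalis \textbf{43} (2000), 127--156.

\bibitem{HM12} I.~Hodkinson and Sz.~Mikul\'as, \emph{On canonicity and completions of weakly representable relation algebras}, Journal of Symbolic Logic \textbf{77} (2012), 245--262.

\bibitem{J59} B.~J\'onsson, \emph{Representation of modular lattices and of relation algebras}, Transactions of the American Mathematical Society \textbf{92} (1959), 449--464.

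\bibitem{J91} B.~J\'onsson, \emph{The theory of binary relations}, Algebraic Logic, Colloq. Math. Soc. J. Bolyai, vol.~54, North-Holland, 1991, pp.~245--292.

\bibitem{JT} B.~J\'onsson and A.~Tarski, \emph{Boolean algebras with operators, part I}, American Journal of Mathematics \textbf{73} (1951), 891--939.

\bibitem{L50} R.~C. Lyndon, \emph{The representation of relational algebras}, Annals of Mathematics \textbf{51} (1950), 707--729.

\bibitem{M64} J.~D. Monk, \emph{On representable relation algebras}, Michigan Mathematical Journal \textbf{11} (1964), 207--210.

\bibitem{P09} B.~P\'ecsi, \emph{Weakly representable relation algebras form a variety}, Algebra Universalis \textbf{60} (2009), 369--380.

\bibitem{T81} R.~M. Tanner, \emph{A recursive approach to low complexity codes}, IEEE Transactions on Information Theory \textbf{27} (1981), 533--547.

\bibitem{T41} A.~Tarski, \emph{On the calculus of relations}, Journal of Symbolic Logic \textbf{6} (1941), 73--89.

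\bibitem{ZY} Z.~Zhang and R.~W. Yeung, \emph{On characterization of entropy function via information inequalities}, IEEE Transactions on Information Theory \textbf{44} (1998), 1440--1452.

\end{thebibliography}

\end{document}
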